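# A short proof of the dimension-free Eyring–Kramers law for a synchronised ring of bistable diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barret, Bovier and Méléard proved an Eyring–Kramers formula for a ring of $N$ strongly coupled double-well diffusions, with relative error $O(\sqrt{\varepsilon|\ln\varepsilon|^3})$ uniformly in $N$. We give a short proof, which improves the error to $O(\varepsilon)$. Two elementary pointwise inequalities reduce the problem to one-dimensional Laplace integrals. For small noise, the dimension enters the error only through the variance of one real Gaussian variable.

## 1. The theorem

Fix $\mu>1$ and $0<\rho<1$, and let $N\ge2$. Index vectors by $\mathbb Z/N\mathbb Z$, apply functions to them coordinatewise, and write $\langle v\rangle=\frac1N\sum_i v_i$ and $\mathbf 1=(1,\dots,1)$. Set
$$
W(s)=\frac{s^4}4-\frac{s^2}2,\qquad
G(x)=\langle W(x)\rangle+\frac{\gamma}{4N}\sum_i(x_i-x_{i+1})^2,\qquad
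\gamma=\frac{\mu}{2\sin^2(\pi/N)} .
$$
Consider the diffusion $dX_t=-\nabla G(X_t)\,dt+\sqrt{2\varepsilon}\,dw_t$ in $\mathbb R^N$, where $w$ is a standard Brownian motion.

Let $B_\pm$ be the Euclidean balls of radius $\rho\sqrt N$ around $\pm\mathbf 1$, let $\tau_\pm$ be their hitting times, and put $h(x)=\mathbb P_x(\tau_-<\tau_+)$. The equilibrium probability $\nu$ is the probability measure on $\partial B_-$ with surface density proportional to $e^{-G/\varepsilon}|\partial_nh|$. Define
$$
T_N(\varepsilon)=\frac1N\,\mathbb E_\nu[\tau_+],\qquad
\lambda_k=\mu\,\frac{\sin^2(k\pi/N)}{\sin^2(\pi/N)}-1,\qquad
c_N=\prod_{k=1}^{N-1}\Big(1+\frac3{\lambda_k}\Big)^{-1/2}.
$$

**Theorem.** *For every $\varepsilon_1>0$ there is a constant $A=A(\mu,\rho,\varepsilon_1)$ such that, for all $N\ge2$ and $0<\varepsilon\le\varepsilon_1$,*
$$
T_N(\varepsilon)=\sqrt2\,\pi\,c_N\,e^{1/(4\varepsilon)}\big(1+R(\varepsilon,N)\big),\qquad |R(\varepsilon,N)|\le A\varepsilon. \tag{1}
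$$
*Moreover $c_N\to V(\mu)=\prod_{k\ge1}\frac{\mu k^2-1}{\mu k^2+2}\in(0,1)$. In particular,*
$$
\lim_{\varepsilon\downarrow0}\ \limsup_{N\to\infty}\ \Big|e^{-1/(4\varepsilon)}\,T_N(\varepsilon)-\sqrt2\,\pi\,V(\mu)\Big|=0. \tag{2}
$$

This is the main theorem of Barret, Bovier and Méléard [BBM, Theorem 3.1], with a smaller error term. Their printed statement needs three adjustments.

* **The constant.** It has $2\pi c_N$ in place of $\sqrt2\,\pi c_N$. Their product for $c_N$, which equals ours, omits the constant Fourier mode. That mode contributes $1/\sqrt2$ to the square root of the ratio of Hessian determinants. Their own Propositions 4.3 and 4.9 give the constant in (1).
* **The range of $\varepsilon$.** It says "all $\varepsilon>0$", whereas those propositions assume $\varepsilon<\varepsilon_0$. The printed bound vanishes at $\varepsilon=1$ and is false as $\varepsilon\to\infty$ (Section 5). We cover every bounded range.
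* **The iterated limit.** It is written $\lim_\varepsilon\lim_N$, and what the argument of [BBM] yields is (2). Existence of the inner limit at fixed $\varepsilon$ is not proved there or here.

## 2. Previous proofs and what is new

The proof in [BBM] uses the potential theory of Bovier, Eckhoff, Gayrard and Klein [BEGK]. It obtains uniformity in $N$ from boxes in Fourier space with mode-dependent widths, the Hausdorff–Young inequality, three local approximations of the potential, and tail estimates outside the boxes. Barret [Ba] and Berglund and Gentz [BG] extended the result to one-dimensional stochastic PDEs.

The simplest earlier method I know treats the integrals as Gaussian expectations.

* Di Gesù and Le Peutrec [DL] introduced it for this ring and obtained the partition function uniformly in $N$. Their work and that of Brooks and Di Gesù [BD1] give the spectral gap with uniform error $O(\varepsilon)$. A general infinite-dimensional spectral result is in [BD2].
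* Berglund, Di Gesù and Weber [BDW] applied it to transition times of the two-dimensional Allen–Cahn equation. They obtained a uniform error between $-C\varepsilon$ and $C\sqrt\varepsilon$, and remarked that $O(\varepsilon)$ is expected.
* Berglund's notes [Be] give an exposition. The section on the ring has error $O(\varepsilon)$ for the partition function, without claiming uniformity in $N$ there (Remark 1.5.15).

Even without the renormalisation needed in dimension two, the scheme of [BDW] has two technical parts. The present proof removes both.

1. **The partition function.** In that scheme one passes to a second Gaussian measure, adapted to a well. The remaining cubic and quartic terms can then be negative of order $1/\varepsilon$, so their exponential needs its own control, and the upper and lower bounds are proved separately. We keep the transverse Gaussian measure of the *saddle*, even at the wells. The remainder stays nonnegative, and one Taylor inequality, (9), gives both bounds for both wells.

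2. **The lower bound on the capacity.** In that scheme one works in a tube of width of order $\sqrt{\varepsilon|\ln\varepsilon|}$ and controls the mass left outside. We use inequality (11), which says that along each line parallel to $\mathbf 1$ the remainder costs at most a shift of the inverse temperature and a constant factor. It leads to a bound valid on *every* line, which we simply average.

No tail estimate or exponential integrability estimate is needed for the asymptotics. The error $O(\varepsilon)$, which I have not found stated for $T_N$, comes at no extra cost.

The other ingredients are known. The one-dimensional test function and the idea of bounding a capacity along lines are from [BEGK] and [BBM]. The inequality $\langle x^4\rangle\ge\langle x\rangle^4$ is used for tail bounds in [BBM]. The Gaussian moment bound is as in [DL], and the symmetry argument is as in [BDW].

## 3. Two standard facts

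We quote two textbook facts. Neither contains an estimate that is uniform in the dimension.

**Potential theory** ([BEGK], [BdH, Chapter 7]). Call $f:\mathbb R^N\to[0,1]$ *admissible* if it is locally Lipschitz, equals $1$ on $B_-$ and equals $0$ on $B_+$. For every $N$ and $\varepsilon$,
$$
\mathbb E_\nu[\tau_+]=\frac{\int h\,e^{-G/\varepsilon}\,dx}{\inf_{f\text{ admissible}}\ \varepsilon\int|\nabla f|^2e^{-G/\varepsilon}\,dx}. \tag{P}
$$

**Laplace's method in one variable** ([O, Chapter 3]). For a fixed polynomial $p$, as $\varepsilon\to0$,
$$
\int_{\mathbb R}p(s)\,e^{-W(s)/\varepsilon}ds=\sqrt{\pi\varepsilon}\;e^{1/(4\varepsilon)}\big(p(1)+p(-1)+O(\varepsilon)\big). \tag{L1}
$$
For fixed $a\in(0,1]$, as $\beta\to\infty$,
$$
J_a(\beta):=\int_{-a}^ae^{\beta W(s)}ds=\sqrt{2\pi/\beta}\,\big(1+O(1/\beta)\big). \tag{L2}
$$

## 4. Proof for small noise

Constants $C$, and those implicit in $O(\cdot)$, depend only on $\mu$ and $\rho$. Asymptotic estimates are for $\varepsilon\le\varepsilon_0$, where $\varepsilon_0=\varepsilon_0(\mu,\rho)\le1$ is sufficiently small.

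### Step 1. Gaussian coordinates

Write $x=s\mathbf 1+\sqrt\varepsilon\,y$ with $s=\langle x\rangle$ and $\langle y\rangle=0$. Then
$$
\frac{G(x)}\varepsilon=\frac{W(s)}\varepsilon+\frac12Q(y)+U(s,y),\qquad
Q(y)=\frac\gamma{2N}\sum_i(y_i-y_{i+1})^2-\langle y^2\rangle,
$$
where
$$
U(s,y)=\frac32s^2\langle y^2\rangle+\sqrt\varepsilon\,s\langle y^3\rangle+\frac\varepsilon4\langle y^4\rangle
=\frac{\langle x^4\rangle-\langle x\rangle^4}{4\varepsilon}\ \ge\ 0 \tag{3}
$$
by Jensen's inequality.

Give the hyperplane $\{\langle y\rangle=0\}$ the inner product $\langle yy'\rangle$. The Fourier modes diagonalise $Q$ there, with eigenvalues $\lambda_1,\dots,\lambda_{N-1}$. For $1\le k\le N/2$, the ratio $r=\sin(k\pi/N)/\sin(\pi/N)$ is at least $\max(1,2k/\pi)$. Hence
$$
\lambda_{N-k}=\lambda_k\ge(\mu-1)r^2\ge\frac{4(\mu-1)}{\pi^2}\,k^2. \tag{4}
$$

Let $Y$ be the Gaussian vector on this hyperplane with density proportional to $e^{-Q/2}$, and let $E$ denote expectation over $Y$. Then $\langle Y^2\rangle$ has the law of $\sum_k\xi_k^2/\lambda_k$, with independent standard Gaussians $\xi_k$. By cyclic symmetry, all the $Y_i$ are centred Gaussians with the same variance, which by (4) satisfies
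$$
\sigma^2=E\langle Y^2\rangle=\sum_{k=1}^{N-1}\frac1{\lambda_k}\le C.
$$
Consequently
$$
E\big[\langle Y^p\rangle^2\big]\le E\langle Y^{2p}\rangle=(2p-1)!!\,\sigma^{2p}\le C\qquad(p=2,3,4), \tag{5}
$$
$$
E\,e^{-\frac32\langle Y^2\rangle}=c_N\ge e^{-3\sigma^2/2}\ge 1/C. \tag{6}
$$

The diffusion is recurrent and $G$ is even, so $h(x)+h(-x)=1$. The numerator in (P) is therefore $\frac12\int e^{-G/\varepsilon}dx$. Pass to the variables $(s,y)$ in (P). The Jacobian and the Gaussian normalisation cancel, and for every $\varepsilon>0$ we get
$$
T_N(\varepsilon)=\frac{z}{2\varepsilon\kappa},\qquad
z=E\int_{\mathbb R}e^{-W(s)/\varepsilon-U(s,Y)}ds,\qquad
\kappa=\inf_{f\text{ admissible}}E\,\mathcal E_f(Y). \tag{7}
$$
Here $\mathcal E_f(y)$ is the energy of $f$ on one line:
$$
\mathcal E_f(y)=\int_{\mathbb R}N\,\big|\nabla f(s\mathbf 1+\sqrt\varepsilon\,y)\big|^2\,e^{-W(s)/\varepsilon-U(s,y)}\,ds. \tag{8}
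$$

### Step 2. The partition function $z$

Put $U_0=\frac32\langle Y^2\rangle$ and
$$
D=U(s,Y)-U_0=(s^2-1)\,U_0+\sqrt\varepsilon\,s\langle Y^3\rangle+\frac\varepsilon4\langle Y^4\rangle .
$$
Both $U$ and $U_0$ lie in $[0,\infty)$, where the second derivative of $u\mapsto e^{-u}$ is bounded by $1$. Taylor's formula gives, for all $s$ and $Y$,
$$
\big|e^{-U}-e^{-U_0}(1-D)\big|\le\tfrac12D^2. \tag{9}
$$

Take expectations. We have $Ee^{-U_0}=c_N$ by (6), and $E[e^{-U_0}\langle Y^3\rangle]=0$ because $Y$ and $-Y$ have the same law. With $b=E[U_0e^{-U_0}]\in[0,1]$, the bounds (5) give, for every real $s$,
$$
\big|Ee^{-U(s,Y)}-c_N+b\,(s^2-1)\big|
\le\frac\varepsilon4E\langle Y^4\rangle+\frac12ED^2
\le C(s^2-1)^2+C\varepsilon(1+s^2).
$$
Integrate against $e^{-W(s)/\varepsilon}ds$, and apply (L1) to the four polynomials $1$, $s^2-1$, $(s^2-1)^2$ and $1+s^2$. The middle two vanish at $\pm1$, so
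$$
z=2\sqrt{\pi\varepsilon}\;e^{1/(4\varepsilon)}\big(c_N+O(\varepsilon)\big). \tag{10}
$$

### Step 3. The capacity $\kappa$

*Upper bound.* Let $a=1-\rho$. Let $g$ equal $1$ on $(-\infty,-a]$ and $0$ on $[a,\infty)$, with $g'=-e^{W/\varepsilon}/J_a(1/\varepsilon)$ in between. Since $|\langle x\rangle\mp1|\le\rho$ on $B_\pm$, the function $f(x)=g(\langle x\rangle)$ is admissible. It satisfies $N|\nabla f|^2=g'(s)^2$. Using $U\ge0$ and (L2),
$$
\kappa\le\int_{-a}^a g'(s)^2e^{-W(s)/\varepsilon}ds=\frac1{J_a(1/\varepsilon)}\le\frac{1+C\varepsilon}{\sqrt{2\pi\varepsilon}} .
$$

*Lower bound.* Put $M=M(y)=8\langle y^2\rangle+\langle y^4\rangle$. We have $\sqrt\varepsilon\,s\,y_i^3\le\frac12s^2y_i^2+\frac\varepsilon2y_i^4$, and $s^2\le-4W(s)$ for $|s|\le1$. So (3) gives
$$
U(s,y)\le2s^2\langle y^2\rangle+\varepsilon\langle y^4\rangle\le M\big(\varepsilon-W(s)\big)\qquad(|s|\le1). \tag{11}
$$

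Let $f$ be any admissible function, and suppose that $\varepsilon\langle y^2\rangle<\rho^2$. Then $\varphi(s)=f(s\mathbf 1+\sqrt\varepsilon\,y)$ satisfies $\varphi(-1)=1$, $\varphi(1)=0$ and $\varphi'^2\le N|\nabla f|^2$. (As $\nabla f$ is defined almost everywhere, we ignore a null set of $y$.) By Cauchy–Schwarz and (11),
$$
1=\Big(\int_{-1}^1\varphi'\,ds\Big)^2
\le\mathcal E_f(y)\int_{-1}^1e^{W/\varepsilon+U}ds
\le\mathcal E_f(y)\;e^{\varepsilon M}J_1\Big(\frac1\varepsilon-M\Big). \tag{12}
$$

Write $t=\varepsilon M$. If $t\le\rho^2/2$, then (12) applies and $\frac1\varepsilon-M=\frac{1-t}\varepsilon\ge\frac1{2\varepsilon}$. By (L2),
$$
\sqrt{2\pi\varepsilon}\;\mathcal E_f(y)\ge e^{-t}\sqrt{1-t}\,(1-C\varepsilon)\ge1-2t-C\varepsilon .
$$
It follows that, with no restriction on the size of $y$,
$$
\sqrt{2\pi\varepsilon}\;\mathcal E_f(y)\ge1-\frac{2\varepsilon M(y)}{\rho^2}-C\varepsilon,
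$$
because the right side is negative when $t>\rho^2/2$. Take expectations, noting that $EM(Y)\le C$ by (5), and then the infimum over $f$. Together with the upper bound, this gives
$$
\kappa=\frac{1+O(\varepsilon)}{\sqrt{2\pi\varepsilon}}. \tag{13}
$$

### Step 4. Conclusion

Insert (10) and (13) in (7), and use $c_N\ge1/C$:
$$
T_N(\varepsilon)=\frac{2\sqrt{\pi\varepsilon}\,\sqrt{2\pi\varepsilon}}{2\varepsilon}\;c_N\,e^{1/(4\varepsilon)}\big(1+O(\varepsilon)\big)
=\sqrt2\,\pi\,c_N\,e^{1/(4\varepsilon)}\big(1+O(\varepsilon)\big).
$$
This is (1) for $\varepsilon\le\varepsilon_0$.

Finally, $-\ln c_N=\sum_{1\le k\le N/2}\ln(1+3/\lambda_k)$, where the term $k=N/2$, if present, has weight $\frac12$. By (4), the $k$-th term is at most $C/k^2$. For fixed $k$ we have $\lambda_k\to\mu k^2-1$ as $N\to\infty$. Dominated convergence gives $c_N\to V(\mu)\in(0,1)$, and (2) follows. ∎

## 5. Noise that is not small

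Section 4 proves the theorem in the small-noise regime treated in [BBM]. We now extend (1) to $\varepsilon_0\le\varepsilon\le\varepsilon_1$. Constants in this section may also depend on $\varepsilon_1$.

Since $R\ge-1$ and $c_N\ge1/C$, it suffices to bound $T_N$ from above. We have $z\le\int e^{-W/\varepsilon}ds\le C$, so by (7) we only need $\kappa\ge1/C$. Inequality (12) holds for every $\varepsilon$, and $J_1(1/\varepsilon-M)\le2e^{M/4}$ because $-\frac14\le W\le0$ on $[-1,1]$. Hence
$$
\kappa\ge\tfrac12\,E\big[e^{-(\varepsilon_1+1/4)M(Y)};\ \langle Y^2\rangle<\delta\big],\qquad\delta=\rho^2/\varepsilon_1 .
$$

By (4), $\langle Y^2\rangle$ is stochastically dominated by $S=C\sum_{k\in\mathbb Z\setminus\{0\}}\xi_k^2/k^2$, which does not depend on $N$. The probability $q=P(S<\delta)$ is positive. Indeed, a far enough tail of the series is below $\delta/2$ with positive probability, and so, independently, is the remaining finite sum.

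By Markov's inequality, $M(Y)>2EM(Y)/q$ has probability at most $q/2$. Therefore
$$
\kappa\ge\frac q4\exp\Big(-\big(\varepsilon_1+\tfrac14\big)\frac{2EM(Y)}q\Big)\ge\frac1C .
$$
This completes the proof of the theorem. ∎

**Remark (an upper bound on $\varepsilon$ is necessary).** Fix $N$ and let $\varepsilon\to\infty$; constants in this remark may depend on $N$. A fixed compactly supported admissible $f$ shows that the denominator of (P) is $O(\varepsilon)$. The numerator is at least a constant times $\varepsilon^{N/4}$, since $G/\varepsilon$ stays bounded on $\{|x|\le\varepsilon^{1/4}\}$. So $R(\varepsilon,N)$ grows at least like $\varepsilon^{N/4-1}$ when $N\ge7$, which exceeds $A\sqrt{\varepsilon|\ln\varepsilon|^3}$.

## References

Numbered statements refer to the arXiv versions.

[Ba] F. Barret, Sharp asymptotics of metastable transition times for one dimensional SPDEs, *Ann. Inst. Henri Poincaré Probab. Stat.* 51 (2015). arXiv:1201.4440.

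[BBM] F. Barret, A. Bovier, S. Méléard, Uniform estimates for metastable transition times in a coupled bistable system, *Electron. J. Probab.* 15 (2010), 323–345. arXiv:0907.0537.

[Be] N. Berglund, *An introduction to singular stochastic PDEs: Allen–Cahn equations, metastability and regularity structures*, lecture notes (2019). arXiv:1901.07420.

[BDW] N. Berglund, G. Di Gesù, H. Weber, An Eyring–Kramers law for the stochastic Allen–Cahn equation in dimension two, *Electron. J. Probab.* 22 (2017), no. 41. arXiv:1604.05742.

[BG] N. Berglund, B. Gentz, Sharp estimates for metastable lifetimes in parabolic SPDEs: Kramers' law and beyond, *Electron. J. Probab.* 18 (2013), no. 24. arXiv:1202.0990.

[BEGK] A. Bovier, M. Eckhoff, V. Gayrard, M. Klein, Metastability in reversible diffusion processes I: Sharp asymptotics for capacities and exit times, *J. Eur. Math. Soc.* 6 (2004), 399–424.

[BdH] A. Bovier, F. den Hollander, *Metastability: A Potential-Theoretic Approach*, Grundlehren 351, Springer, 2015.

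[BD1] M. Brooks, G. Di Gesù, Sharp tunneling estimates for a double-well model in infinite dimension, *J. Funct. Anal.* 281 (2021). arXiv:1911.03187.

[BD2] M. Brooks, G. Di Gesù, Eyring–Kramers asymptotics for infinite-dimensional stochastic gradient systems (2026). arXiv:2606.16083.

[DL] G. Di Gesù, D. Le Peutrec, Small noise spectral gap asymptotics for a large system of nonlinear diffusions, *J. Spectr. Theory* 7 (2017). arXiv:1506.04434.

[O] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.
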